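# Traffic of self-driven particles on a fading trail: exact steady state, loose clusters and the jump in speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ants on a trail interact through a pheromone that evaporates, and in the ant-trail model this makes their speed a non-monotonic function of their density. The anomaly has been described mainly by approximations. We show that, when the pheromone is treated as a concentration, the steady state can be found exactly on every ring and for every law of decay. For slow evaporation we obtain the whole fundamental diagram, in which a single loose cluster gives way to homogeneous flow at a first-order transition fixed by an equal-area rule. On an infinite trail we determine which laws of decay produce a phase transition. For the original binary pheromone we prove that the first-order transition occurs, and locate it, in a weak-coupling limit.

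## I. Introduction

Particle-hopping models built on the totally asymmetric simple exclusion process (TASEP) are used for the traffic of vehicles, ants and molecular motors alike [1]. In the ant-trail model [2,3] the particles are coupled to a second, non-conserved variable, the pheromone. Simulations show that the mean speed of the ants can rise with their density before crossing over sharply to congested flow.

The account of this anomaly given in [1] is the loose-cluster approximation (LCA) of [3]. It estimates the density of the cluster heuristically and places the crossover by hand at density 1/2. A later theory [4], modelled on the mean-field treatment of the bus route model [5], infers the age of the pheromone from the headway and so obtains a zero-range process. It fits simulations of small rings well, but the reduction is uncontrolled. A different ant-traffic model, solvable for specially related rates, was constructed in [6].

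In this paper we (a) solve exactly the version of the model with graded pheromone, with no relation imposed on its parameters, (b) derive the exact counterpart of the LCA, including the position of the crossover, (c) classify the laws of decay that give a transition on an infinite trail, and (d) carry the solution over to the original binary pheromone at weak coupling. The binary model at finite coupling is not solved here.

Our strategy is to keep the age of every empty cell as part of the state. Speeds depending on the time since the previous passage occur in models of step bunching [7]. A single queue whose service rate depends on the waiting time of its first customer was solved in [8]. Casse [9] used age variables to find invariant laws of growth models whose rules, unlike ours, treat particles and holes symmetrically.

## II. Vehicular traffic

Consider $N$ particles and $M=L-N$ empty cells on a ring of $L$ cells. The density is $c=N/L$, the mean speed is $v$, and the flux is $F=cv$. For the TASEP with parallel updating and hopping probability $Q$, the speed as $L\to\infty$ [10] and its inverse function are

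$$v_Q(c)=\frac{1-\sqrt{1-4Qc(1-c)}}{2c},\qquad \rho(v)=\frac{Q-v}{Q-v^2}. \tag{1}$$

For $q<Q$ we write $c_q=\rho(q)$. This is the critical density proposed in [4] for the limit of vanishing evaporation on an infinite trail.

## III. Ant traffic on trails

In the *binary* model of [1–3], an ant enters the empty cell ahead with probability $Q$ if it holds pheromone and $q$ otherwise, where $0<q<Q<1$. Occupied cells are marked with pheromone, and each empty cell loses its mark with probability $f\in(0,1)$ per step. Put $\theta=1-f$. The mark survives $\tau$ steps with probability $\theta^\tau$.

In the *graded* model, a refinement suggested in [11], $\theta^\tau$ is instead the concentration left in the cell. The ants respond to it linearly:

$$p_\tau=q+(Q-q)\theta^\tau . \tag{2}$$

Each time step has two stages, applied in parallel.

*Stage I: Hopping.* An ant facing an empty cell of age $\tau$ enters it with probability $p_\tau$.

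*Stage II: Ageing of the trail.* Cells that have just been vacated get age 1. All other empty cells age by one unit.

Unless (2) is specified, $p_\tau\in[q,Q]$ is arbitrary. This includes, for example, a binary pheromone with a fixed lifetime.

### A. Exact steady state

Let ant $i+1$ be ahead of ant $i$, and let $A_i$ be the set of ages of the empty cells between them. These ages are distinct, because an ant vacates at most one cell per step. The headway is $n_i=|A_i|$, and the cell facing ant $i$ has age $\tau_i=\max A_i$, with $\max\emptyset=0$. A state is any $N$-tuple of finite sets of positive integers with total size $M$.

Define a random integer $W\ge1$ by

$$P(W\ge t)=\prod_{s=1}^{t-1}(1-p_s),\qquad P(W=t)=p_t\,P(W\ge t). \tag{3}$$

Let $S=W_1+\dots+W_N$ be a sum of independent copies of $W$.

**Result 1.** *For all $N,M\ge1$ the steady state is unique and equals*

$$\pi(A_1,\dots,A_N)=\frac1Z\prod_{i=1}^N P(W\ge\tau_i),\qquad Z=E\binom SM . \tag{4}$$

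*The headways have the law $Z^{-1}\prod_i h(n_i)$ with $h(n)=E\binom Wn$, and the mean speed is*

$$v=E\binom{S-1}{M-1}\Big/E\binom SM . \tag{5}$$

*Proof.* Fix the state $(A_i')$ reached after one step. It reveals which ants hopped, since ant $i+1$ did so exactly when $1\in A_i'$. It also reveals the earlier ages of the surviving cells, namely $B_i=\{a-1:a\in A_i',\,a\ge2\}$. Put $t_i=\max B_i$.

The probability flowing into $(A_i')$ is a product of one factor for each ant. If ant $i$ did not hop, then $A_i=B_i$ and its factor is

$$P(W\ge t_i)(1-p_{t_i})=P(W>t_i).$$

For empty $B_i$ the factor is 1, which again equals $P(W>t_i)$. If ant $i$ hopped, then $A_i=B_i\cup\{a\}$ with any $a>t_i$, and its factor is

$$\sum_{a>t_i}P(W\ge a)\,p_a=P(W>t_i).$$

In every case $P(W>t_i)=P(W\ge\max A_i')$. Hence (4) is stationary.

From any state, with positive probability, all empty cells gather in front of ant 1, the ants wait for any given time, and ant 1 alone then hops $M$ times in succession. The final state is always the same, which gives uniqueness.

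Now give $(W_1,\dots,W_N)$ the tilted weight

$$\binom SM\prod_i P(W=W_i), \tag{6}$$

and denote normalized averages by $\langle\cdot\rangle$. Lay out $N$ rows, with slots $1,\dots,W_i$ in row $i$. Select $M$ of the $S$ slots uniformly at random, and let $A_i$ be the selection in row $i$. Summing over $W_i\ge\max A_i$ reproduces (4). This gives $Z$ and $h$. Ant $i+1$ has just hopped exactly when the first slot of row $i$ is selected, so $v=\langle M/S\rangle$, which is (5). ∎

The headway law therefore has zero-range form, as assumed in [4,5]. The exact hopping probability at headway $n$ is $E\binom{W-1}{n-1}/E\binom Wn$. Unlike the mean-field expression $q+(Q-q)\theta^{n/v}$, it does not involve $v$.

We shall need a bound on large $S$. Since $p_\tau\ge q$, we have $E(1-q/2)^{-W}\le2$. Also $\binom SM\le(4/q)^M(1-q/4)^{-S}$. The total weight (6) of $\{S>RL\}$ is therefore at most

$$\Big(\frac4q\Big)^L\Big(\frac{1-q/2}{1-q/4}\Big)^{RL}. \tag{7}$$

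For large fixed $R$ this is negligible in the two limits taken next.

### B. Loose clusters at slow evaporation

The anomaly is seen when the pheromone survives for about one circuit of the ring. We therefore take (2) with $N/L\to c\in(0,1)$ and $\theta^L=e^{-\kappa}$, so that $f\simeq\kappa/L$. Then $p_\tau=\psi(\tau/L)$, where $\psi(x)=q+(Q-q)e^{-\kappa x}$.

For $0<v<Q$ define

$$X_c(v)=\frac1v\Big(1-\frac c{\rho(v)}\Big)=\frac{1-c}v-\frac{c(1-v)}{Q-v}.$$

This function decreases strictly in $v$ and in $c$, and vanishes at $v=v_Q(c)$. Let $V_c(x)$, for $x\ge0$, be its inverse in $v$, and put

$$U_c(x)=\int_0^x\ln\frac{1-\psi(y)}{1-V_c(y)}\,dy. \tag{8}$$

**Result 2.** *(i) Suppose $U_c$ has a unique maximizer $x^*\ge0$, as it does for all but countably many $c$. Then $v\to V_c(x^*)$. In probability, the largest headway is $x^*V_c(x^*)L+o(L)$ and all the others are $o(L)$.*

*(ii) There is a density $c^*(\kappa)\in(0,c_q)$ above which $x^*=0$ and $v=v_Q(c)$. Below it the ants form one loose cluster of density $\rho(v)$, whose speed increases strictly with $c$ and obeys*

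$$c=\rho(v)\Big[1-\frac v\kappa\ln\frac{Q-q}{v-q}\Big]. \tag{9}$$

*(iii) The speed jumps upward at $c^*$. This is the largest density at which (9) has a solution $v\in(q,v_Q(c))$ satisfying the equal-area rule*

$$\int_v^{v_Q(c)}\frac{X_c(u)}{1-u}\,du=\frac1\kappa\int_v^Q\ln\frac{Q-q}{u-q}\,\frac{du}{1-u}. \tag{10}$$

*As $\kappa$ grows from $0$ to $\infty$, $c^*$ grows from $0$ to $c_q$.*

*Proof of the limits in (i).* Put $\gamma=\ln[(1-\psi)/(1-Q)]$ and $D(x)=\int_0^x\gamma$. The function $\gamma$ is Lipschitz and strictly increasing, with $\gamma(0)=0$. So $D(u)/u$ increases strictly from 0.

Replacing sums by integrals, and $p_{W_i}$ by $Q$, changes the logarithm of the $i$th factor of (6) by $O(W_i/L)$. For $S\le RL$ the weight (6) is thus

$$\binom SM Q^N(1-Q)^{S-N}\exp\Big[L\sum_iD(W_i/L)+O(1)\Big].$$

Let $\Sigma(s,m)=s\ln s-m\ln m-(s-m)\ln(s-m)$. For $x\ge0$, $y\ge c$ and $x+y\ge1-c$, define

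$$\Phi(x,y)=\Sigma(x+y,1-c)+\Sigma(y,c)+c\ln Q+(x+y-c)\ln(1-Q)+D(x).$$

Take $W_1\simeq xL$ and count the ways in which the other $W_i$ can add up to $yL$. Stirling's formula and $D\ge0$ give $Z\ge e^{L\Phi(x,y)-o(L)}$.

For the upper bound, call $W_i$ big if it exceeds $\delta L$. Let $xL$ and $yL$ be the totals of the big and the small values. Let $uL$ be the largest big value, with $u=0$ if there is none. There are at most $R/\delta$ big values, so their labels and sizes can be chosen in polynomially many ways. In $\sum_iD(W_i/L)$ the big values contribute at most $xD(u)/u$ and the small ones at most $R\gamma(\delta)$. The total weight at given $(x,y,u)$ is therefore at most

$$\exp L\Big\{\Phi(x,y)-\big[D(x)-xD(u)/u\big]+R\gamma(\delta)+o(1)\Big\}.$$

The square bracket is continuous and nonnegative, and vanishes only for $u=x$. As $\delta$ is arbitrary, the weight concentrates where $(x,y)$ maximizes $\Phi$ and a single $W_i$ carries all of $xL$.

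The function $\Phi$ is strictly concave in $y$. With $v=(1-c)/(x+y)$, its maximum in $y$ is at $(1-v)(1-c/y)=1-Q$. This says that $x=X_c(v)$, that is, $v=V_c(x)$. At that point $\partial_x\Phi=\ln[(1-\psi(x))/(1-v)]$. Hence $\max_y\Phi=U_c(x)+\text{const}$, and $M/S\to V_c(x^*)$.

Finally, given the rows, $n_i\le W_i$ is hypergeometric with mean $W_iM/S$ and variance at most $W_i$. This gives the statement on headways.

*Proof of the remaining statements.* Since $V_c(x)<1/x$, we have $U_c'<0$ for $x\ge1/q$. So all maximizers lie in $[0,1/q]$. For $x'>x$ the difference $U_c(x')-U_c(x)$ decreases strictly with $c$. Every maximizer at a higher density is therefore at most every maximizer at a lower density, and non-uniqueness can occur only countably often.

Define $c^*=\sup\{c:\max U_c>0\}$. As $c\to0$, $V_c\to Q>\psi$ on $(0,1/Q)$, so $c^*>0$. For $c\ge c_q$ we have $V_c\le q<\psi$, so $c^*\le c_q$. By the strict monotonicity just noted, the only maximizer for $c>c^*$ is 0, and all maximizers for $c<c^*$ are positive.

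A positive maximizer satisfies $\psi(x^*)=V_c(x^*)=v$, which is (9). The ants then occupy the fraction $1-vx^*=c/\rho(v)$ of the ring. The speed $\psi(x^*)$ is nondecreasing in $c$, and strictly increasing because (9) determines $c$ from $v$.

As $c\uparrow c^*$, the maximizers tend to a point $x_0$ with $U_{c^*}(x_0)=0$ and $\psi(x_0)=V_{c^*}(x_0)$. Since $\psi(0)=Q>V_{c^*}(0)$, we have $x_0>0$. The speed thus jumps from $V_{c^*}(x_0)>q$ up to $V_{c^*}(0)=v_Q(c^*)$. In particular $c^*<c_q$.

At any $x>0$ with $\psi(x)=V_c(x)=v$, write the integrand of (8) as

$$\int_v^{V_c(y)}\frac{du}{1-u}-\int_v^{\psi(y)}\frac{du}{1-u}.$$

Exchanging the order of integration shows that $U_c(x)$ is the left side of (10) minus the right side. It vanishes at $(c^*,x_0)$ and is negative whenever $c>c^*$.

Lastly, $U_c$ increases with $\kappa$. As $\kappa\to0$, $\psi\to Q>V_c$ on $[0,1/q]$, so $c^*\to0$. As $\kappa\to\infty$, $\psi(y)\to q$ for $y>0$, while $V_c>q$ near 0 if $c<c_q$. So $c^*\to c_q$. ∎

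Equation (9) has the form of the LCA equation for the leading ant, but two ingredients of the LCA change. The density of the cluster is $(Q-v)/(Q-v^2)$, where the LCA gives $Q/(Q+v)$ for small $f$. The crossover is a discontinuity at $c^*(\kappa)$, and is not tied to $c=1/2$. A similar competition of two maxima was found in a zero-range process with size-dependent rates [12].

### C. The infinite trail

Now fix the law of decay, with $p_\tau\to q$, and let $L\to\infty$. For $0<v<q$ define

$$G(v)=E(1-v)^{-W},\qquad d(v)=v(1-v)\frac{G'(v)}{G(v)},\qquad c_c=\frac1{1+d(q^-)} .$$

**Result 3.** *For $c>c_c$ the speed tends to the unique root of $d(v)=(1-c)/c$. For $c\le c_c$ it tends to $q$. There is a transition, meaning $c_c>0$, if and only if*

$$\sum_{t\ge1}t\prod_{s<t}\frac{1-p_s}{1-q}<\infty . \tag{11}$$

*Proof.* By Cramér's theorem [13, Theorem 2.2.3], the untilted $S/N$ obeys a large deviation principle with rate $I(w)=\sup_\lambda[\lambda w-\ln Ee^{\lambda W}]$. By (7) and Laplace's method, the tilted $s=S/L$ concentrates at the maximizer of the strictly concave function $\Sigma(s,1-c)-cI(s/c)$. With $v=(1-c)/s$, the condition for the maximum is $I'(s/c)=-\ln(1-v)$.

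The expectation $Ee^{\lambda W}$ is finite below $\lambda_c=-\ln(1-q)$ and infinite above it. At $\lambda=-\ln(1-v)<\lambda_c$ its logarithmic derivative is $d(v)/v$, which increases strictly with $v$. Thus $I'(d(v)/v)=-\ln(1-v)$ for $v<q$, and $I'(w)=\lambda_c$ for $w\ge d(q^-)/q$. These are the two cases stated.

Finally, $d(q^-)$ is finite exactly when $E[W(1-q)^{-W}]$ is finite. By (3) this is (11). ∎

The exponential law (2) violates (11). Its infinite-trail speed decreases strictly with density, so the anomaly belongs to finite rings, as argued approximately in [4].

A slower decay behaves differently. If $p_\tau=q+\mu/\tau+O(\tau^{-2})$, as for a pheromone removed by a second-order reaction, the product in (11) is of order $t^{-\mu/(1-q)}$. A true transition then occurs exactly when $\mu>2(1-q)$. This parallels the known condensation criterion for zero-range processes [14].

## IV. Ant traffic with binary pheromone

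In the binary model a waiting ant tests the same mark repeatedly, so its failures carry information about that mark. We now show that this effect is negligible at weak coupling, even when the coupling is strong enough to bind a cluster.

Fix $q$, $\kappa>0$ and a reduced density $\hat c>0$. Take

$$\theta^L=e^{-\kappa},\qquad \epsilon\equiv Q-q=\frac{q(1-q)}{\hat c}\,\frac NL ,$$

so that $\hat c\simeq c/c_q$. Put $\hat\kappa=\kappa/q$ and

$$\Delta(y)=y-\frac{1-e^{-\hat\kappa y}}{\hat\kappa},\qquad \hat c^*=\max_{0<y<1}\frac{\Delta(y)}{-\ln(1-y)} . \tag{12}$$

**Result 4.** *For fixed $N\ge2$ and $L\to\infty$, the speeds of the binary and graded models differ by $O(\epsilon^2)$. In both models*

$$\lim_{N\to\infty}\lim_{L\to\infty}\frac{v-q}{Q-q}=\begin{cases}e^{-\hat\kappa y^*},&\hat c<\hat c^*,\\ 1-\hat c,&\hat c>\hat c^*,\end{cases} \tag{13}$$

*where $y^*$ is the larger root in $(0,1)$ of $(1-y)(1-e^{-\hat\kappa y})=\hat c$. The speed rises with density below $\hat c^*$ and jumps upward at $\hat c^*$.*

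*Proof.* In steps 1–4, $N$ is fixed and $C$ denotes constants independent of $L$.

*Step 1: the hidden marks.* Condition the stationary binary model on the past positions of the ants, which determine the ages. Each vacated cell receives an independent pheromone lifetime, and the likelihood of the observed motion is a product of one factor for each lifetime. The current marks are therefore conditionally independent.

Suppose ant $i$ has failed $\ell_i$ times to enter the cell ahead. The factor of that cell lies between $(1-Q)^{\ell_i}$ and $(1-q)^{\ell_i}$. By Bayes' rule, the conditional probability $\xi_i$ that it is marked satisfies

$$|\xi_i-\theta^{\tau_i}|\le\frac{\ell_i\,\epsilon}{1-q},\qquad P(\ell_i\ge\ell)\le(1-q)^\ell . \tag{14}$$

Given the past, the unblocked ants hop independently with probabilities $q+\epsilon\xi_i$. By (14), the mean relative entropy of this step with respect to a graded step is at most $C\epsilon^4$.

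Let $\nu$ be the stationary law of $(A_i)$ in the binary model, let $\mathsf P$ be the graded transition matrix, and put $T=2L^2$. The chain rule for entropy and Pinsker's inequality give, in total variation,

$$\|\nu-\nu\mathsf P^T\|\le C\epsilon^2L\le C\epsilon . \tag{15}$$

*Step 2: the graded model forgets its initial state in time $T$.* First drive the TASEP with probability $q$ by independent coins, and let $J_i(t)$ count the successes of the coin of ant $i$. Consider the event

$$\mathcal E:\quad |J_i(t)-qt-2N(N-i)t/L|\le\frac L{8N}\quad\text{for all }i\text{ and }t\le T .$$

By Donsker's theorem its probability is at least some $\eta>0$ for large $L$. On $\mathcal E$, if $i<N$ and $n_i$ stays positive from time $s$ until time $t$, then

$$n_i(t)-n_i(s)\le-\frac{2N(t-s)}L+\frac L{2N}.$$

Hence $n_i$ vanishes in every interval of $L^2/N$ steps, and after its first zero it never exceeds $1+L/(2N)$. These $N-1$ headways then total less than $M$, so ant $N$ is never blocked after time $L^2/N$.

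Run two initial states with the same coins. Once ant $i+1$ makes the same hops in both copies, the two values of $n_i$ keep their order, and they merge when the larger one vanishes. By induction from $i=N-1$ down to $i=1$, all headways agree by time $L^2$. Every ant makes more than $M$ further hops before time $T$, so all ages agree at time $T$.

Let $\Lambda$ be the likelihood ratio of a graded path of length $T$ to the TASEP path. Each attempted hop multiplies the TASEP expectation of $\Lambda^{-1}$ by at most $1+C\epsilon^2$. Thus $E\Lambda^{-1}\le e^{C\epsilon^2T}\le C$. For some fixed $\zeta>0$, with probability at least $\eta/2$, the event $\mathcal E$ occurs and $\Lambda\ge\zeta$ in both copies.

Any two rows of $\mathsf P^T$ therefore share mass at least $\zeta\eta/2$. Together with (15), this gives

$$\|\nu-\pi\|\le\|\nu-\nu\mathsf P^T\|+(1-\zeta\eta/2)\|\nu-\pi\|,\qquad\text{so}\qquad \|\nu-\pi\|\le C\epsilon . \tag{16}$$

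*Step 3: comparison of the speeds.* Let $z$ be the positions of the ants on the unrolled ring and $\bar z$ their mean. For the TASEP with probability $q$ and ring speed $v_0$, define

$$H(z)=\lim_{t\to\infty}\big[E_z\bar z(t)-v_0t\big].$$

The limit exists because the headways form a finite ergodic chain. Under this TASEP, $H$ increases by $v_0$ per step on average. Common coins preserve the order of configurations, so advancing any set of ants by one cell raises $H$ by an amount in $[0,1]$.

Since $H-\bar z$ depends only on the headways, the stationary speed of either ant model is the mean increment of $H$. Given the past, this increment is multilinear in the hopping probabilities, with bounded derivatives. Expanding about $q$ gives

$$v=v_0+\epsilon\,E\sum_i\xi_i\,g_i(n_1,\dots,n_N)+O(\epsilon^2),\qquad 0\le g_i\le1 .$$

The same functions $g_i$ serve for both models, with $\xi_i=\theta^{\tau_i}$ in the graded one. By (14) and (16), the two speeds differ by $O(\epsilon^2)$.

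*Step 4: the graded speed as $L\to\infty$.* Put $r(w)=(1-p_w)p_{w+1}/p_w$. The weight (6) after raising $W_i$ by one, multiplied by $1-M/(S+1)$, equals $r(W_i)$ times the weight before. Multiply this identity by $W_i/(S+1-N)$ and sum over $i$ and all configurations. For $M>N$ we get

$$1-v=\Big\langle\frac{\sum_iW_i\,r(W_i)}{S+1-N}\Big\rangle .$$

Here $r(w)=1-q-\epsilon\theta^w+O(L^{-2})$, $S\ge M$ and $\langle1/S\rangle=v/M$. With $y_i=W_i/S$ it follows that

$$\frac{v-q}\epsilon=\Big\langle\sum_iy_i\theta^{W_i}\Big\rangle-\hat c\,\frac{N-1}N+O(1/L). \tag{17}$$

For $\epsilon=0$, the weight (6) makes $S/L\to1/q$ and makes $(y_i)$ asymptotically uniform on the simplex $\sum_i y_i=1$. The pheromone multiplies this weight by

$$\prod_i\frac{p_{W_i}}q\prod_{s<W_i}\Big(1-\frac{\epsilon\theta^s}{1-q}\Big).$$

This factor is bounded above and below, and converges to a constant times $\exp[(N/\hat c)\sum_i\Delta(y_i)]$. The average in (17) thus tends to the average of $\sum_iy_ie^{-\hat\kappa y_i}$ under this density on the simplex.

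*Step 5: the limit $N\to\infty$.* Under the uniform law, $P(y_1>y)=(1-y)^{N-1}$. Any $j$ given coordinates total at least $y$ with probability at most $jN^j(1-y)^{N-j}$. Also $\Delta(u)/u$ increases strictly from 0. The division into big and small values used for Result 2 therefore applies, with

$$\ln(1-y)+\Delta(y)/\hat c$$

in place of $\Phi$. The largest coordinate tends to the maximizer $y$ of this function, and all the others tend to zero. So (17) tends to $1-\hat c-y(1-e^{-\hat\kappa y})$.

By (12), the maximizer is 0 for $\hat c>\hat c^*$ and positive for $\hat c<\hat c^*$. The derivative of the function has the sign of $(1-y)(1-e^{-\hat\kappa y})-\hat c$, and the first term is strictly log-concave. A positive maximizer is therefore the larger root $y^*$, which decreases as $\hat c$ increases. Substitution gives (13). At $\hat c^*$ the reduced speed jumps by $y^*(1-e^{-\hat\kappa y^*})>0$. ∎

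## V. Pheromone as disorder in particle-hopping models

Reference [1] distinguishes randomness attached to the particles from randomness generated by a non-conserved variable. For the exponential law (2) the two are exactly related.

Put $b=(Q-q)/(1-q)$, so that $P(W>t)=(1-q)^t\prod_{s=1}^t(1-b\theta^s)$. Euler's identity

$$\prod_{j\ge0}(1-z\theta^j)^{-1}=\sum_{k\ge0}\frac{z^k}{(1-\theta)\cdots(1-\theta^k)},$$

taken at $z=b\theta^{t+1}$, gives $P(W>t)=\sum_{k\ge0}\omega_k(1-q_k)^t$, where

$$q_k=1-(1-q)\theta^k,\qquad \omega_k=\frac{\omega_0\,(b\theta)^k}{(1-\theta)\cdots(1-\theta^k)},\qquad \omega_0=\prod_{s\ge1}(1-b\theta^s).$$

Thus $W$ is a mixture of geometric variables. A geometric $W$ with parameter $q_k$ gives $h(0)=1$ and $h(n)=(1-q_k)^{n-1}/q_k^n$ for $n\ge1$. These are the weights of a TASEP particle with hopping probability $q_k$ [15]. The headway law of the ants is therefore the *annealed* average of the particle-disordered TASEP, with disorder law $\omega$. In particular, the function in Result 3 is

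$$G(v)=\sum_{k\ge0}\frac{\omega_k\,q_k}{q_k-v}. \tag{18}$$

This formula also shows how nearly the infinite trail has a transition. For fixed $c<c_q$ and $f\to0$,

$$q-v\sim q\sqrt{\frac{(1-q)(Q-q)\,\omega_0}{Q\,(1/c-1/c_q)}},\qquad \ln\omega_0=-\frac{\mathrm{Li}_2(b)}f+O(1), \tag{19}$$

where $\mathrm{Li}_2$ is the dilogarithm.

To prove (19), let $K$ have law $\omega$. The moments $E\theta^{Kt}=\prod_{s\le t}(1-b\theta^s)$ tend to $(1-b)^t$, so $q_K\to Q$ in probability. Markov's inequality with $t=\lfloor1/(2f)\rfloor$ gives

$$P(\theta^K>1-b/4)\le\Big(\frac{1-b/2}{1-b/4}\Big)^t,$$

which is exponentially small in $1/f$. Moreover $q_k-q\ge(1-q)f$ for $k\ge1$. As $f\to0$ and $v\uparrow q$, the terms $k\ge1$ therefore contribute $Q/(Q-q)$ to $G$ and $Q/(Q-q)^2$ to $G'$.

At $v=q-\alpha\sqrt{\omega_0}$, the term $k=0$ contributes $o(1)$ to $G$ and $q/\alpha^2$ to $G'$. Hence

$$d(v)\to\frac1{c_q}-1+\frac{q^2(1-q)(Q-q)}{Q\alpha^2}.$$

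Since $d$ is increasing, equating this to $1/c-1$ gives the first part of (19). Comparing the sum for $\ln\omega_0$ with an integral gives the second.

An essential singularity of this kind was predicted from mean-field theory in [5]. Equation (19) gives its exact exponent and amplitude for the graded model.

## VI. Conclusion

We have shown that ant traffic with a graded pheromone has a factorized steady state for every law of decay, with the fundamental diagram (5) on any ring. For slow evaporation, the loose cluster assumed in [1,3] follows from the solution. Its speed rises with density according to (9) and ends in a jump at the density fixed by (10). On an infinite trail, a transition requires the slow decay expressed by (11).

For the binary pheromone, (12) and (13) give the fundamental diagram and the position of the jump in the weak-coupling limit. Locating the jump in the binary model at finite $Q-q$ remains open, as does the extension of the solution to open boundaries.
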